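# The exact noise threshold for invariant measures of stochastic functional differential equations with superlinear drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Es-Sarhir, van Gaans and Scheutzow proved that a superlinear restoring drift yields an invariant measure when the path-dependent noise is globally Lipschitz. We determine how fast the noise may grow in the supremum norm of the past. The criterion compares an explicit one-dimensional exit time with $\tau_*r$, where $r$ is the delay and $\tau_*\in[1,e]$ is a universal constant. For the drift $-x|x|^s$ the threshold is

$$|h(\varphi)|^2=\frac{2\|\varphi\|^{2+s}}{s(2+s)\log\|\varphi\|+\log\log\|\varphi\|+\gamma_*},$$

and all three terms in the denominator are sharp.

## 1. Introduction

Let $\mathcal C=C([-r,0],\mathbb R^d)$ with the supremum norm $\|\cdot\|$. Write $|\cdot|$ for the Euclidean and Hilbert–Schmidt norms, and $X_t=X(t+\cdot)\in\mathcal C$. For a finite-dimensional Brownian motion $W$, consider

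$$dX(t)=b(X_t)\,dt+h(X_t)\,dW(t),\qquad X_0=\varphi. \tag{1}$$

We assume throughout:

**(S)** The maps $b,h$ are continuous and bounded on bounded sets. On each bounded set, for some $C$,
$$2\langle b(\varphi)-b(\varphi'),\varphi(0)-\varphi'(0)\rangle+|h(\varphi)-h(\varphi')|^2\le C\|\varphi-\varphi'\|^2 .$$

By [RS], there is a unique maximal strong solution, and it is unbounded if its lifetime is finite. We put $|X(t)|=\infty$ from the lifetime on. Uniqueness gives the strong Markov property of $(X_t)$ in the usual way (compare [BS, Proposition 4.1]). Invariant measures are always probability measures.

### Previous results

The main theorem of [EGS] gives an invariant measure when $b(\varphi)=f_0(\varphi(0))+b_0(\varphi)$ with $\langle f_0(x),x\rangle/|x|^2\to-\infty$, the maps $f_0,b_0$ are globally one-sided Lipschitz, and $h$ is globally Lipschitz. Related and later results are as follows.

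- Butkovsky and Scheutzow [BS] allow much weaker restoring forces, but require bounded nondegenerate noise and sublinear drift.
- Wang, Wu and Mao [WWM] allow superlinear noise under Khasminskii-type conditions. For a point delay, with $x=\varphi(0)$ and $y=\varphi(-r)$, these consist of a contractivity assumption and the bound $2\langle x,b\rangle+|h|^2\le a_1-a_2|x|^\alpha+a_3|y|^\alpha$ with $a_2>a_3$; see [LMS]. This method absorbs the delayed term by shifting a time integral, which is not possible for $\|\varphi\|^\alpha$. The recent infinite-delay paper [LSHLM] has superlinear drift, but noise of linear growth in a weighted supremum norm.
- Van den Bosch, van Gaans and Verduyn Lunel [BGV] reduce existence, for a large class of equations, to finding a solution that is bounded in probability.
- The non-explosion criterion of [RS] is $2\langle b(\varphi),\varphi(0)\rangle+|h(\varphi)|^2\le\varrho(\|\varphi\|^2)$ with $\int^\infty du/\varrho(u)=\infty$. It excludes $|h(\varphi)|=\|\varphi\|^{1+\epsilon}$, whatever the drift.

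To my knowledge, no earlier existence theorem covers noise growing like a power greater than one of the supremum norm, and no sharp threshold was known.

### The criterion

A **profile** is a triple $(f,g,a)$ of continuous nondecreasing functions on $[0,\infty)$ such that:

- $f$ is strictly increasing, $f(0)=0$, $g\ge0$ and $a>0$;
- $f$ and $a$ are regularly varying at infinity;
- $f(R)/R\to\infty$ and $g(R)/f(R)\to\beta\in[0,1)$.

We use two comparison conditions, each required for all $\varphi\in\mathcal C$, with $x=\varphi(0)$.

**(Up)** $|h(\varphi)|^2\le 2a(\|\varphi\|)$, and $\langle b(\varphi),x\rangle\le-|x|\big(f(|x|)-g(\|\varphi\|)\big)$ whenever $f(|x|)>g(\|\varphi\|)$.

**(Low)** $g=0$, $\ |h(\varphi)^{\top}x|^2\ge2a(\|\varphi\|)|x|^2$, and $\langle b(\varphi),x\rangle\ge-|x|f(|x|)$.

Freeze the size of the past at $R$ and define
$$F_R(u)=(f(u)-g(R))_+,\qquad u_R=f^{-1}(g(R)),\qquad \Phi_R(u)=\frac1{a(R)}\int_0^uF_R(z)\,dz,$$
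$$T_R(u)=\frac1{a(R)}\iint_{u_R<z<y<u}e^{\Phi_R(y)-\Phi_R(z)}\,dz\,dy,\qquad \mathcal T(R)=T_R(R).$$
The *Kramers time* $\mathcal T(R)$ is the mean time that the diffusion with generator $a(R)\partial^2-F_R\partial$, reflected at $u_R$, needs to climb from $u_R$ to $R$.

Fix $R_0\ge1$ with $f>g$ on $[R_0,\infty)$, and put
$$\ell(R)=\frac{a(R)}{f(R)-g(R)}\quad(R\ge R_0),\qquad G(R)=\int_{R_0}^{R\vee R_0}\frac{du}{\ell(u)} .$$

To define the constant, fix $n\ge1$. Call $I\subset\{1,\dots,k\}$ *admissible* if it meets every set of $n$ consecutive integers in $\{1,\dots,k\}$. Put
$$S_k(y_1,\dots,y_k)=\max_{I\text{ admissible}}\ \sum_{i\in I}y_i .$$
For $\tau>0$, let $\xi,\xi_1,\xi_2,\dots$ be independent with $P(\xi\le y)=\exp(-e^{-y}/(n\tau))$, and set
$$v_n(\tau)=\lim_{k\to\infty}\frac1k\,E\,S_k(\xi_1,\dots,\xi_k).$$
By Lemma 4 below, $v_n$ has a unique zero $\tau_n$.

**Theorem 1.** *The limit $\tau_*=\lim_n\tau_n$ exists and lies in $[1,e]$. For every profile the following statements hold.*

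**(A)** *Assume (Up) and $\liminf_{R\to\infty}\mathcal T(R)>\tau_*r$. Then solutions do not explode, and $(X_t)$ is Feller and has an invariant measure. For some $\theta,c,C>0$, the function $V(\varphi)=e^{\theta G(\|\varphi\|)}$ satisfies*
$$E_\varphi V(X_t)\le Ce^{-ct}V(\varphi)+C. \tag{2}$$
*Every invariant measure integrates $V$, and hence every power of $\|\varphi\|$. If $\mathcal T(R)\to\infty$, every $\theta\in(0,1)$ is allowed.*

**(B)** *Assume (Low) and $\limsup_{R\to\infty}\mathcal T(R)<\tau_*r$. Then $\|X_t\|\to\infty$ almost surely, possibly by explosion, for every initial condition. In particular there is no invariant measure.*

If $g=0$ and $a$ is locally Lipschitz, the scalar equation
$$dX(t)=-f(|X(t)|)\operatorname{sgn}X(t)\,dt+\sqrt{2a(\|X_t\|)}\,dW(t) \tag{3}$$
satisfies (S), (Up) and (Low). By Lemma 7, $a$ can be chosen so that $\mathcal T$ has any prescribed positive limit. So **the constant $\tau_*$ is optimal for every $f$**.

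**Corollary 2.** *If (Up) holds and*
$$a(R)=o\Big(\frac{Rf(R)}{\log(f(R)/R)}\Big),$$
*then the conclusions of (A) hold for every $\theta\in(0,1)$. This covers every equation satisfying the hypotheses of the main theorem of [EGS].*

**Corollary 3.** *Let $s>0$ and $b(\varphi)=-\varphi(0)|\varphi(0)|^s+b_0(\varphi)$. Suppose that $b_0,h$ are Lipschitz on bounded sets and that $|b_0(\varphi)|=o(\|\varphi\|^{1+s}/\log\|\varphi\|)$. Put $q=2+s$ and*
$$\Sigma_\gamma(R)=\frac{2R^{q}}{sq\log R+\log\log R+\gamma},\qquad \gamma_*=\log s+q\log\frac{\tau_*r}{\Gamma(1+1/q)} .$$

1. *If $\gamma>\gamma_*$ and $|h(\varphi)|^2\le\Sigma_\gamma(\|\varphi\|)$ for large $\|\varphi\|$, there is an invariant measure.*
2. *Let $d=1$, $b_0=0$ and $\inf|h|>0$. If $\gamma<\gamma_*$ and $|h(\varphi)|^2\ge\Sigma_\gamma(\|\varphi\|)$ for large $\|\varphi\|$, there is none.*
3. *If $|h(\varphi)|\le\sigma\|\varphi\|+C$ with $\sigma>0$, every invariant measure integrates $\exp(c\|\varphi\|^s)$ for all $c<2/(s\sigma^2)$. This constant is optimal.*

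For comparison, [EGS] requires linear growth of $h$ and proves a sixth-moment bound.

We do not decide the borderline case $\mathcal T(R)\to\tau_*r$, and we have no closed form for $\tau_*$. Optimality refers to hypotheses expressed through the supremum norm. Equations with more structure, such as a point delay, can tolerate larger noise.

**Method.** In the coordinate $G$, the maxima of $|X|$ over short time blocks are compared with the recursion that computes $S_k$. The exit-time formula and the Gumbel behaviour of maxima of one-dimensional diffusions are classical. A different Gumbel last-passage model is studied in [CQR]. The final Krylov–Bogoliubov step follows [EGS]. Standard facts on regular variation are taken from [BGT].

Put $\tau_-=\liminf\tau_n$ and $\tau_+=\limsup\tau_n$. We prove (A) with $\tau_-$ and (B) with $\tau_+$ in place of $\tau_*$, and then deduce $\tau_-=\tau_+$. The letters $c,C$ denote positive constants that may change from line to line.

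## 2. The discrete model

The function $S_k$ is nondecreasing and 1-Lipschitz in each variable. Sorting admissible sets by their largest element gives the recursion
$$x_j=0\ \ (j\le0),\qquad x_k=S_{k-1}+y_k,\qquad S_k=\max(x_k,\dots,x_{k-n+1}). \tag{4}$$

**Lemma 4.** *The limit $v_n(\tau)$ exists and is finite. For $\tau'>\tau$,*
$$\tfrac1n\log(\tau'/\tau)\le v_n(\tau)-v_n(\tau')\le\log(\tau'/\tau). \tag{5}$$
*The function $v_n$ has a unique zero $\tau_n$, and $1\le\tau_n\le e$.*

*Proof.* Restrictions of admissible sets to subintervals are admissible, so $ES_k$ is subadditive. Also $ES_k\ge kE\xi$. Hence the limit exists and is finite. Replacing $\tau$ by $\tau'$ subtracts $\log(\tau'/\tau)$ from each $\xi_i$, and admissible sets satisfy $\lfloor k/n\rfloor\le|I|\le k$. This gives (5) and the unique zero.

We have $S_k\le\sum_{i\le k}(\xi_i+1)_+-\lfloor k/n\rfloor$ and $E(\xi+1)_+\le e/(n\tau)$. Hence $v_n(e)\le0$.

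Now take $\tau=1$, so that $\xi_i'=\xi_i+\log n$ is standard Gumbel. Let $w_j$ be the maximum of $E\xi'_\nu$ over stopping times $1\le\nu\le j$. Then $w_1>0$ and $w_{j+1}=E\max(\xi_1',w_j)$. Since $1-e^{-x}\ge x/(1+x)$, the bound $w_j\ge\log j$ implies
$$w_{j+1}\ge\log j+\int_{\log j}^\infty\frac{e^{-y}}{1+e^{-y}}\,dy=\log(j+1).$$
So some stopping time $\nu\le n$ has $E\xi_\nu\ge0$. Restart this rule after each selected index. The selected indices up to $k$ form an admissible set. By Wald's identity, its expected weight is at least $-E\max_{k<i\le k+n}|\xi_i|$. Thus $v_n(1)\ge0$. ∎

For integrable random variables $\eta,\eta'$, put
$$D(\eta,\eta')=\int_{\mathbb R}\big(P(\eta>y)-P(\eta'>y)\big)_+\,dy .$$

**Lemma 5.** *Let $\eta_1,\dots,\eta_N$ be integrable and adapted to a filtration $(\mathcal G_k)$. Let $D_k$ denote $D$ computed with the conditional law of $\eta_k$ given $\mathcal G_{k-1}$. Then*
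$$-\sum_kE\,D_k(\xi,\eta_k)\le ES_N(\eta_1,\dots,\eta_N)-ES_N(\xi_1,\dots,\xi_N)\le\sum_kE\,D_k(\eta_k,\xi).$$

*Proof.* We use Lindeberg's replacement method, with the $\xi_i$ independent of $\mathcal G_N$. Given $\mathcal G_{k-1}$, let $\Psi(y)$ be the mean of $S_N(\eta_1,\dots,\eta_{k-1},y,\xi_{k+1},\dots,\xi_N)$. This function is Lipschitz with $0\le\Psi'\le1$. Replacing $\xi_k$ by $\eta_k$ changes the conditional mean by
$$\int\Psi'(y)\big(P(\eta_k>y\mid\mathcal G_{k-1})-P(\xi>y)\big)\,dy .$$
Take expectations and sum over $k$. ∎

## 3. The frozen diffusion

Let $p\ge1$ be the index of $f$. Fix $c_0<c_1<c_2$ in $(0,1)$ with $c_0^p>\beta$, taking $c_0=1/4$ if $g=0$. There is $\kappa>0$ such that, for large $R$,
$$u_R<c_0R,\qquad F_R(u)\ge\kappa F_R(R)\quad\text{for }u\ge c_0R. \tag{6}$$
For $u\ge u_R$ write $I_R(u)=\int_{u_R}^ue^{-\Phi_R}$, so that $T_R'=e^{\Phi_R}I_R/a(R)$. By (6),
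$$T_R'(u)\le T_R'(R)\,e^{\kappa(u-R)/\ell(R)}\qquad(c_0R\le u\le R). \tag{7}$$

**Lemma 6.** *Suppose $\liminf\mathcal T(R)>0$. Then $\ell(R)/R\to0$, so $G(R)/\log R\to\infty$, and*
$$\mathcal T(R)\sim\ell(R)T_R'(R)=\frac{e^{\Phi_R(R)}I_R(R)}{F_R(R)}. \tag{8}$$
*These assertions do not use regular variation of $a$.*

*Let $\rho:[0,\infty)\to[R_0,\infty)$ be the inverse of $G$. For fixed $y\in\mathbb R$, as $m\to\infty$ and $R=\rho(m)$,*
$$\frac{\rho(m+y)}{R}\to1,\qquad\frac{T_R(\rho(m+y))}{\mathcal T(R)}\to e^y,\qquad\frac{T_R(c_2R)}{\mathcal T(R)}\to0. \tag{9}$$

*Proof.* Write $\ell=\ell(R)$. Since $\Phi_R(R)\le R/\ell$,
$$\mathcal T(R)\le\frac{R}{F_R(R)}\cdot\frac R\ell\, e^{R/\ell}.$$
The first factor tends to zero, so $R/\ell\to\infty$.

By the uniform convergence theorem for $f$, we have $F_R(R+y\ell)/F_R(R)\to1$ locally uniformly in $y$. The function $I_R$ is increasing and concave, and vanishes at $u_R<c_0R$, so $I_R(R+y\ell)/I_R(R)\to1$. Therefore $T_R'(R+y\ell)/T_R'(R)\to e^y$.

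By (7), $T_R(c_0R)\le RT_R'(c_0R)=o(\ell T_R'(R))$. Dominated convergence, again using (7), gives
$$\frac{T_R(R+y\ell)}{\ell\,T_R'(R)}\to e^y .$$
The convergence is locally uniform by monotonicity. This proves (8), and letting $y\to-\infty$ gives the last limit in (9).

Finally, $\ell$ is regularly varying and $o(R)$, so $G(R+y\ell)-G(R)\to y$. Hence $\rho(m+y)=R+(y+o(1))\ell$, which gives the other two limits. ∎

**Lemma 7.** *Let $g=0$ and $\tau>0$. For each $R>0$ there is a unique value $a(R)=a_\tau(R)$ for which $\mathcal T(R)=\tau r$. The function $a_\tau$ is increasing and $C^1$, and*
$$a_\tau(R)\sim\frac{Rf(R)}{(p+1)\log(f(R)/R)} .$$
*In particular, $a_\tau$ is regularly varying of index $p+1$, and $R^2/a_\tau(R)\to0$.*

*Proof.* As a function of $R$ and $\alpha=a(R)$, the Kramers time is
$$\alpha^{-1}\iint_{0<z<y<R}\exp\Big(\alpha^{-1}\int_z^yf\Big)\,dz\,dy .$$
It is $C^1$, with positive derivative in $R$ and negative derivative in $\alpha$, and it takes all positive values as $\alpha$ varies. The implicit function theorem gives the first assertions.

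Put $\Lambda=\Phi_R(R)$. Karamata's theorem and Lemma 6 give $\Lambda\sim R/((p+1)\ell)\to\infty$. Also $\ell(1-e^{-R/\ell})\le I_R(R)\le R$. Taking logarithms in (8) gives $\Lambda+O(\log\Lambda)=\log(f(R)/R)$, and the asymptotic formula follows. The function $\log(f(R)/R)$ is slowly varying and is $o(f(R)/R)$, which gives the last assertions. ∎

### Itô estimates

Let $H_L=\inf\{t\ge0:|X(t)|\ge L\}$. Let $\psi\in C^2[0,\infty)$ satisfy $\psi'(0)=0$, with $\psi''$ nonnegative and nondecreasing. Then $\psi(|\cdot|)\in C^2(\mathbb R^d)$ and $0\le\psi'(u)/u\le\psi''(u)$.

At a segment $\varphi$ with $u=|\varphi(0)|>0$ and $\mathbf e=\varphi(0)/u$, the Itô drift of $\psi(|X|)$ is
$$\mathcal L\psi=\psi'(u)\langle b,\mathbf e\rangle+\tfrac12\psi''(u)|h^\top\mathbf e|^2+\frac{\psi'(u)}{2u}\big(|h|^2-|h^\top\mathbf e|^2\big).$$
At $u=0$ it is $\frac12\psi''(0)|h|^2$, and (Low) gives $|h|^2\ge2a(\|\varphi\|)$ there by continuity. Consequently,
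$$\mathcal L\psi\le a(R)\psi''-F_R\psi'\quad\text{under (Up), if }\|\varphi\|\le R\text{ and }\psi=0\text{ on }[0,u_R], \tag{10}$$
$$\mathcal L\psi\ge a(R)\psi''-F_R\psi'\quad\text{under (Low), if }\|\varphi\|\ge R. \tag{11}$$

For continuous nondecreasing $\chi\ge0$, put
$$\mathcal K_R\chi(u)=\frac1{a(R)}\iint_{0<z<y<u}e^{\Phi_R(y)-\Phi_R(z)}\chi(z)\,dz\,dy .$$
The function $\psi=\mathcal K_R\chi$ solves $a(R)\psi''=\chi+F_R\psi'$ with $\psi'(0)=0$. So $\psi'$ and $\psi''$ are nonnegative and nondecreasing.

**Lemma 8.**

(a) *Under (Up), if $\|\varphi\|\le R$ and $u_R<L\le R$, then $T_R(|X(t\wedge H_L)|)-t\wedge H_L$ is a supermartingale. In particular,*
$$P(H_L\le t)\le\frac{T_R(|\varphi(0)|)+t}{T_R(L)}. \tag{12}$$

(b) *Under (Low), if $\|X_t\|\ge R$ on $[0,\delta]$, then*
$$\mathcal K_R\chi(|X(t\wedge H_L)|)-\int_0^{t\wedge H_L}\chi(|X(u)|)\,du$$
*is a submartingale on $[0,\delta]$. In this case $\mathcal K_R1=T_R$.*

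*Proof.* The coefficients are bounded before $H_L$, so the stochastic integrals are martingales. Part (b) follows from (11). For (a), apply (10) to $\mathcal K_R\chi_j$, where the continuous nondecreasing functions $\chi_j\ge0$ increase to $1_{(u_R,\infty)}$, and pass to the limit. ∎

When $|\varphi(0)|<L$ and $u_R<L$, we use the notation
$$\lambda=\frac1{T_R(L)},\qquad J(t)=\lambda E\,T_R(|X(t\wedge H_L)|),\qquad\varepsilon(t)=\lambda E\big[T_R(|X(t)|);H_L>t\big].$$
Both $J$ and $\varepsilon$ take values in $[0,1]$, and
$$P(H_L>t)=1-J(t)+\varepsilon(t). \tag{13}$$

## 4. Existence

Assume (Up), and fix $\tau$ with $\tau_-<\tau<\liminf\mathcal T(R)/r$. Note that $\tau>1$. Put
$$\mathcal B_m=\{\varphi:\|\varphi\|\le\rho(m)\},\qquad A_t=G\Big(\sup_{-r\le u\le t}|X(u)|\Big).$$
All terms $o(1)$ below refer to $m\to\infty$ and are uniform over the stated initial conditions.

### Step 1. Upward excursions

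For fixed $y>0$ and $\varphi\in\mathcal B_m$, apply (12) with $R=L=\rho(m+y)$. By (9),
$$P(A_t\ge m+y)\le e^{-y}+\frac t{\tau r}+o(1). \tag{14}$$
For $y=1$ and $t=r/10$, the right side is at most $1/2$ for all $m\ge m_0$, say. Restarting at the times $H_{\rho(m+j)}$ gives
$$P(A_{r/10}\ge m+j)\le2^{-j}\qquad(m\ge m_0,\ \varphi\in\mathcal B_m,\ j\in\mathbb N). \tag{15}$$
By the Markov property, there is no explosion, and for $0<\theta_0<\log2$ and every $t$,
$$\sup_{m\ge m_0}\ \sup_{\varphi\in\mathcal B_m}E\,e^{\theta_0(A_t-m)}<\infty. \tag{16}$$

If $\mathcal T\to\infty$, then $\tau$ can be arbitrarily large, so $1/2$ can be replaced by any number above $1/e$. In that case (16) holds for every $\theta_0\in(0,1)$, with $m_0$ depending on $\theta_0$.

### Step 2. Relaxation

We claim that for each $t>0$,
$$\sup_{\|\varphi\|\le R}P\big(H_R>t,\ |X(t)|>c_1R\big)\to0\qquad(R\to\infty). \tag{17}$$
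Take $\psi(u)=(u-c_0R)_+^3$ and $\omega=3\kappa F_R(R)/R$, so that $\omega\to\infty$. By (6) and (10), $\mathcal L\psi\le6a(R)R-\omega\psi$ before $H_R$. Itô's formula for $e^{\omega t}\psi(|X(t)|)$ gives
$$E[\psi(|X(t)|);H_R>t]\le R^3\Big(e^{-\omega t}+\frac{2\ell(R)}{\kappa R}\Big)=o(R^3).$$
Markov's inequality proves (17).

### Step 3. One block

By (5), $v_n(\tau)\le-c/n$ for infinitely many $n$. We can therefore fix $n\ge10$ with
$$v_n(\tau)<-6\mu^{3/2},\qquad\text{where }\mu=\frac1{n\tau}.$$
Let $\delta=r/n$, so that $\mu=\delta/(\tau r)$. Recall that $P(\xi\le y)=\exp(-\mu e^{-y})$. Choose $K>0$ with $\int_{-\infty}^{-K}P(\xi\le y)\,dy\le\mu^{3/2}$.

For $\varphi\in\mathcal B_m$, put
$$\eta=\max\Big\{G\big(\max_{[0,\delta]}|X|\big)-m,\ -K\Big\}.$$
By (15), $P(\eta>y)\le2^{1-y}$ for $y>0$ and $m\ge m_0$. So $D(\eta,\xi)\le C_1$, with $C_1$ independent of $m\ge m_0$ and $\varphi$.

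Call $\varphi\in\mathcal B_m$ *$m$-calm* if $|\varphi(0)|\le c_2\rho(m)$. We claim that
$$D(\eta,\xi)\le6\mu^{3/2}+o(1)\qquad\text{for $m$-calm }\varphi. \tag{18}$$

First fix $y\in[-K,0]$, and take $R=\rho(m)$ and $L=\rho(m+y)$. By (9), $|\varphi(0)|<L$ for large $m$, $J(0)=o(1)$, and $\lambda\delta\le\mu e^{-y}+o(1)$. For $t>0$, (9) and (17) give
$$\varepsilon(t)\le\lambda T_R(c_1R)+P(H_R>t,\ |X(t)|>c_1R)=o(1).$$
Lemma 8(a) and (13) give $dJ\le\lambda(1-J+\varepsilon)\,dt$ in the sense of measures. Multiplying by $e^{\lambda t}$ and integrating,
$$P(\eta>y)\le P(H_L\le\delta)\le J(\delta)\le1-e^{-\lambda\delta}+J(0)+\lambda\int_0^\delta\varepsilon(t)\,dt\le P(\xi>y)+o(1).$$

Now fix $y>0$. The event $\{\eta>y\}$ requires $H_{\rho(m)}\le\delta$, which by the preceding bound has probability at most $1-e^{-\mu}+o(1)$. At that time the segment lies in $\mathcal B_m$. So (14) and (15) give
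$$P(\eta>y)\le(1-e^{-\mu})\min\{e^{-y}+\mu,\ 2^{1-y}\}+o(1).$$
By concavity, $(1-e^{-\mu})e^{-y}\le P(\xi>y)$. Hence
$$P(\eta>y)-P(\xi>y)\le\mu\min\{\mu,2^{1-y}\}+o(1)\le\mu^{3/2}2^{(1-y)/2}+o(1).$$
We have $\int_0^\infty2^{(1-y)/2}dy<5$, and the range $y<-K$ contributes at most $\mu^{3/2}$ to $D(\eta,\xi)$. Dominated convergence proves (18).

### Step 4. The Lyapunov inequality

For $\varphi\in\mathcal B_m$, set $Z_0=m$ and define, for $k\ge1$,
$$Y_k=G\big(\max_{[(k-1)\delta,k\delta]}|X|\big),\qquad\eta_k=\max\{Y_k-Z_{k-1},-K\},\qquad Z_k=m+S_k(\eta_1,\dots,\eta_k).$$
Consider the sequence equal to $m$ for $j\le0$ and to $\max\{Y_j,Z_{j-1}-K\}$ for $j\ge1$. By (4), $Z_k$ is its maximum over $k-n<j\le k$. Therefore
$$G(\|X_{k\delta}\|)\le Z_k,\qquad m-kK\le Z_k\le m\vee A_{k\delta}. \tag{19}$$

For fixed $k\ge1$, the segment $X_{k\delta}$ is $Z_k$-calm with probability $1-o(1)$. Indeed, fix $j\ge1$ and put $R=\rho(m+j)$. For large $m$, (9) gives $c_1R\le c_2\rho(m-kK)$. The probability of not being calm is then at most
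$$P(A_{k\delta}\ge m+j)+P(H_R>k\delta,\ |X(k\delta)|>c_1R).$$
Let $m\to\infty$ and then $j\to\infty$, using (17) and (16).

Apply Step 3 conditionally at the start of each block. For the first block and for non-calm starts, use the bound $C_1$. For fixed $N$, Lemma 5 gives
$$E(Z_N-m)\le ES_N(\xi_1,\dots,\xi_N)+C_1+6N\mu^{3/2}+o(1).$$
By the choice of $n$, we can fix $N$ such that this is at most $-1$ for all large $m$.

By (16) and (19), $|Z_N-m|$ has a uniformly bounded exponential moment. Since $e^x\le1+x+x^2e^{|x|}$, for small $\theta>0$ and all large $m$ we get
$$Ee^{\theta(Z_N-m)}\le1-\theta/2 .$$
By (19), and by (16) for bounded initial conditions,
$$E_\varphi V(X_{N\delta})\le(1-\theta/2)V(\varphi)+C\qquad\text{for all }\varphi .$$
Also, (16) gives $E_\varphi V(X_t)\le CV(\varphi)$ for $t\le N\delta$. Iteration proves (2).

Now suppose $\mathcal T\to\infty$, and let $\theta\in(0,1)$. Fix $y,j>0$ and put $R=\rho(m+j)$. Use (17) on $[0,r]$ and (12) on $[r,2r]$. For $\varphi\in\mathcal B_m$ this gives
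$$P\big(G(\|X_{2r}\|)>m-y\big)\le P(A_r\ge m+j)+o(1)+\frac{T_R(c_1R)+r}{T_R(\rho(m-y))}.$$
The last term tends to zero by (9). Since $j$ and $y$ are arbitrary, $e^{-\theta m}V(X_{2r})\to0$ in probability, uniformly in $\varphi\in\mathcal B_m$. By (16) with $\theta_0\in(\theta,1)$, the convergence also holds in $L^1$. Hence $E_\varphi V(X_{2r})\le V(\varphi)/2+C$, and (2) follows as before.

### Step 5. The invariant measure

We use the stochastic Gronwall lemma from the appendix of [RS], with exponent $1/2$. It states the following. Let $Q\ge0$ be continuous and adapted, with
$$Q(t)\le C'\int_0^t\sup_{[0,u]}Q\,du+M(t)+z,$$
where $M$ is a continuous local martingale starting at zero and $z\ge0$ is constant. Then $E\sup_{[0,t]}Q^{1/2}\le C(C',t)\,z^{1/2}$.

Apply this to $Q=|X-X'|^2$ for two solutions with $\|\varphi\|,\|\varphi'\|<R$, stopped when either reaches level $R$. By (S), the stopped solutions satisfy
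$$E\sup_{[0,t]}|X-X'|\le C_{R,t}\|\varphi-\varphi'\| .$$
By (16), the probability of stopping before $t$ tends to zero as $R\to\infty$, uniformly over bounded sets of initial conditions. So $X_t$ is continuous in probability in $\varphi$, which gives the Feller property.

Fix $\varphi$. By (2), the event $\{\|X_{t-r}\|\vee\|X_t\|\le R\}$ has probability close to one for large $R$, uniformly in $t\ge r$. On this event, the increments of $X$ on $[t-r,t]$ agree with those of the Itô process with bounded coefficients $b(X_u)1_{\{\|X_u\|\le R\}}$ and $h(X_u)1_{\{\|X_u\|\le R\}}$. The increments of that process over $[u,u']\subset[t-r,t]$ have fourth moments at most $C_R|u-u'|^2$. By Kolmogorov's criterion, the laws of $X_t$, $t\ge r$, are tight. The Krylov–Bogoliubov theorem now gives an invariant measure.

If $\pi$ is any invariant measure, (2) and Jensen's inequality give
$$\int (V\wedge j)\,d\pi\le\int\big((Ce^{-ct}V+C)\wedge j\big)\,d\pi .$$
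Letting $t\to\infty$ and then $j\to\infty$ gives $\int V\,d\pi\le C$. All moments are finite because $G(R)/\log R\to\infty$. This proves (A) with $\tau_-$ in place of $\tau_*$.

## 5. Transience

Assume (Low), and fix $\tau$ with $\limsup\mathcal T(R)/r<\tau<\tau_+$. Then $a(R)\ge a_\tau(R)$ for large $R$. Replacing $a$ by $\min\{a,a_\tau(\cdot\vee1)\}$ preserves (Low). By Lemma 7, we may therefore assume that $\mathcal T(R)=\tau r$ for large $R$, that $R^2/a(R)\to0$, and that $\ell$ is regularly varying of index one.

Choose $n$ with $\tau':=(n+1)\tau/n<\tau_n$. Put
$$\delta=\frac r{n+1},\qquad\mu=\frac\delta{\tau r}=\frac1{n\tau'},\qquad v=v_n(\tau')>0,$$
and let $P(\xi\le y)=\exp(-\mu e^{-y})$. With $G(\infty)=\infty$, define
$$Y_k=G\big(\max_{[(k-1)\delta,k\delta]}|X|\big),\qquad M_k=\max(Y_k,\dots,Y_{k-n+1}).$$
Since $r=(n+1)\delta$,
$$G(\|X_t\|)\ge M_k\qquad\text{for }t\in[k\delta,(k+1)\delta],\ k\ge0. \tag{20}$$
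So Lemma 8(b) applies with $R=\rho(m)$ whenever $M_0\ge m>0$.

### Step 1. One block

For fixed $y\in\mathbb R$, we claim that, uniformly over initial conditions with $M_0\ge m$,
$$P(Y_1<m+y)\le P(\xi\le y)+o(1). \tag{21}$$
Take $R=\rho(m)$ and $L=\rho(m+y)$. The event in question is $\{H_L>\delta\}$, so we may assume $|\varphi(0)|<L$. Lemma 8(b) and (13) give $dJ\ge\lambda(1-J)\,dt$. Hence $1-J(t)\le e^{-\lambda t}$, and
$$P(H_L>t)\le e^{-\lambda t}+\varepsilon(t)\qquad(t\le\delta).$$

By convexity, $T_R(z)\le zT_R'(z)=ze^{\Phi_R(z)}I_R(z)/a(R)$. So for $u\le L$,
$$\int_0^ue^{-\Phi_R}T_R\le \frac{L^2}{2a(R)}\,I_R(u).$$
Lemma 8(b) with $\chi=\lambda T_R$ now gives
$$\int_0^\delta\varepsilon(t)\,dt\le\mathcal K_R\chi(L)\le\frac{L^2}{2a(R)}\to0 .$$
Averaging over $t\in[\delta-\alpha,\delta]$, where $0<\alpha<\delta$, we get
$$P(H_L>\delta)\le e^{-\lambda(\delta-\alpha)}+\frac{L^2}{2a(R)\alpha}.$$
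By (9), $\lambda\delta\to\mu e^{-y}$. Let $m\to\infty$ and then $\alpha\to0$ to obtain (21).

### Step 2. A uniform lower tail

We claim that
$$P(Y_1<m-y)\le Ce^{-cy}\qquad(M_0\ge m\ge0,\ y>0). \tag{22}$$
Since $Y_1\ge0$, it suffices to treat large $m$ and $y\le m$. Put $R=\rho(m)$, $L=\rho(m-y)$ and $z=(R-L)/\ell(R)$.

The function $u^2/\ell(u)$ is continuous and regularly varying of positive index. So it is at most $CR^2/\ell(R)$ on $[R_0,R]$, and
$$y=\int_L^R\frac{du}{\ell(u)}\le C\,\frac RL\,z .$$
Let $L'=(L+R)/2\ge R/2$. Convexity of $T_R$, together with (7) and (8), gives
$$T_R(L)\le\frac{2L}R\,T_R(L')\le\frac{4L}R\int_{R/4}^{L'}T_R'\le C\,\frac LR\,e^{-\kappa z/2}.$$
Multiplying these two bounds gives $T_R(L)\le C/y$.

Put $t_1=2T_R(L)$. Lemma 8(b) with $\chi=1$ shows that $P(H_L>t+t_1\mid\mathcal F_t)\le1/2$ whenever $t+t_1\le\delta$. Thus $P(H_L>\delta)\le2^{1-\delta/t_1}$, which proves (22).

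### Step 3. Positive drift

Choose $K>0$ with $\int_K^\infty P(\xi>y)\,dy\le v/2$. Let $Z_0=m=M_0$ and define, for $k\ge1$,
$$\eta_k=\min\{Y_k-Z_{k-1},K\},\qquad Z_k=m+\eta_1+S_{k-1}(\eta_2,\dots,\eta_k).$$
By (4), $Z_k$ is the maximum of $\min\{Y_j,Z_{j-1}+K\}$ over $\max(1,k-n+1)\le j\le k$. Hence $0\le Z_k\le M_k$.

Steps 1 and 2 therefore apply conditionally to block $k$, at level $Z_{k-1}$. After an explosion we have $\eta_k=K$, and the following bounds hold trivially.

By (22), the variables $|\eta_k|$ have a uniformly bounded conditional exponential moment. For fixed $k$, it follows that $|Z_k-m|\le\sum_{j\le k}|\eta_j|$ has a uniformly bounded exponential moment. In particular, $Z_k\to\infty$ in probability as $m\to\infty$, uniformly in the initial condition.

By (22), $D_k(\xi,\eta_k)$ is uniformly bounded. By (21), (22) and dominated convergence, it is at most $v/2+o(1)$ as $Z_{k-1}\to\infty$. Lemma 5 now gives, with $C$ independent of $N$,
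$$E(Z_{N+1}-m)\ge-C+ES_N(\xi_1,\dots,\xi_N)-Nv/2-o(1).$$
Fix $N$ such that this is at least $1$ for all large $m$. Expanding the exponential as in Section 4, we find $\theta>0$ and $m_1$ such that, whenever $M_0\ge m_1$,
$$Ee^{-\theta M_{N+1}}\le(1-\theta/2)e^{-\theta M_0},\qquad Ee^{-\theta M_k}\le Ce^{-\theta M_0}\quad(0\le k\le N). \tag{23}$$

### Step 4. Escape

Suppose $M_0\ge m_1$, and let $\nu$ be the first $j$ with $M_{j(N+1)}<m_1$. By (23) and the Markov property,
$$P(\nu<\infty)\le e^{-\theta(M_0-m_1)},\qquad E\sum_{0\le k<\nu(N+1)}e^{-\theta M_k}<\infty .$$
So $M_k\to\infty$ almost surely on $\{\nu=\infty\}$. By (20),
$$P(\|X_t\|\to\infty)\ge1-e^{-\theta(M_0-m_1)} .$$

For an arbitrary initial condition, Lemma 8(b) with $R=0$ and $\chi=1$ gives $EH_L\le T_0(L)<\infty$. The process restarted at $H_L$ has $M_0\ge G(L)$. Letting $L\to\infty$ shows that $\|X_t\|\to\infty$ almost surely. This excludes an invariant measure and proves (B) with $\tau_+$ in place of $\tau_*$.

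## 6. Completion of the proofs

**Proof of Theorem 1.** Suppose $\tau_-<\tau<\tau_+$. Consider (3) with $f(u)=u^3$ and $a=a_\tau(\cdot\vee1)$. It has an invariant measure by Section 4 and has none by Section 5. Hence $\tau_-=\tau_+$. Lemma 4 places the limit in $[1,e]$. ∎

**Proof of Corollary 2.** Restrict the integral defining $\mathcal T(R)$ to $z$ in the first third and $y$ in the last third of $[c_0R,R]$. By (6),
$$\mathcal T(R)\ge c\,\frac R{f(R)}\cdot\frac R{\ell(R)}\,e^{cR/\ell(R)} .$$
By assumption, $R/\ell(R)$ grows faster than any multiple of $\log(f(R)/R)$. So $\mathcal T(R)\to\infty$.

The hypotheses of [EGS] imply (S) and
$$\langle b_0(\varphi),\varphi(0)\rangle\le C(1+\|\varphi\|^2),\qquad|h(\varphi)|^2\le C(1+\|\varphi\|^2).$$
Hence there is a nondecreasing function $w\to\infty$ such that $\langle b(\varphi),x\rangle\le-|x|^2w(|x|)$ whenever $x=\varphi(0)$ satisfies $|x|>\max\{\|\varphi\|/2,1\}$.

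Choose $R_1\ge1$ and $R_{k+1}\ge eR_k$ with $w(R_k)\ge k+1$ for all $k\ge1$. Define $w_0=1$ on $[0,R_1]$ and $w_0(R_k)=k$, and interpolate linearly in $\log R$. Then $w_0$ is slowly varying, tends to infinity, and satisfies $w_0\le w$ on $[R_1,\infty)$. So (Up) holds for the profile
$$f(R)=Rw_0(R),\qquad g(R)=f(\max\{R/2,R_1\}),\qquad a(R)=C(1+R^2),$$
which has $\beta=1/2$. The growth condition on $a$ holds because $w_0/\log w_0\to\infty$. ∎

**Proof of Corollary 3.** Take $f(u)=u^{1+s}$. Choose a continuous nondecreasing $g$ with $|b_0(\varphi)|\le g(\|\varphi\|)$ and $g(R)=o(R^{1+s}/\log R)$, taking $g=0$ in part 2.

For parts 1 and 2, take $a=\Sigma_\gamma/2$ for large $R$, extended so that (Up), respectively (Low), holds everywhere. For large $R$ we then have $a(R)=R^q/(q\Lambda)$, where
$$\Lambda=s\log R+\frac{\log\log R+\gamma}q .$$
Uniformly for $u\le R$,
$$|\Phi_R(u)-\Lambda(u/R)^q|\le Rg(R)/a(R)\to0 .$$
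Also $u_R=g(R)^{1/(1+s)}=o(R\Lambda^{-1/q})$. Hence $I_R(R)\sim R\Lambda^{-1/q}\Gamma(1+1/q)$.

Since $\Phi_R'\le1/\ell(R)$ on $[0,R]$ and $\ell(R)=o(R)$, integrating $T_R'$ over $[R-\ell(R),R]$ gives $\mathcal T(R)\ge c\,\ell(R)T_R'(R)$. Moreover,
$$\ell(R)T_R'(R)\sim\Gamma(1+1/q)\,R^{-s}\Lambda^{-1/q}e^{\Lambda}\longrightarrow\Gamma(1+1/q)\,s^{-1/q}e^{\gamma/q}=\tau_*r\,e^{(\gamma-\gamma_*)/q}.$$
So Lemma 6 applies, and by (8) $\mathcal T(R)$ has the same limit. Parts 1 and 2 follow from Theorem 1.

For part 3, take $a(R)=(\sigma R+C)^2/2$. Corollary 2 applies, and $G(R)\sim2R^s/(s\sigma^2)$. For optimality, take $d=1$, $b_0=0$ and $h(\varphi)=\sigma(1+\varphi(0)^2)^{1/2}$. The stationary density of $X(t)$ is proportional to
$$\frac1{1+x^2}\exp\Big(-\int_0^{|x|}\frac{2u^{1+s}}{\sigma^2(1+u^2)}\,du\Big).$$
It does not integrate $e^{c|x|^s}$ for any $c>2/(s\sigma^2)$. ∎
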